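\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\partial}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\def\A{\mathcal A}
\DeclareMathOperator{\dv}{div}

\title[Recovery of bounded measurable coefficients]{Recovery of bounded measurable coefficients in cubic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a closed Riemannian manifold $(M,g)$ and a potential $V$ from the source to solution map of the equation $(\p_t^2-\Delta_g+V)u+u^3=f$, when $g$ and $V$ are independent of time and merely bounded and measurable. We prove uniqueness up to a bi-Lipschitz isometry in every dimension $n\geq 2$, provided that no eigenfunction of $-\Delta_g+V$ is orthogonal to all the sources. The spatial profiles of the sources need not be known, and for generic $V$ one profile is enough. We first treat a flat torus, where interactions with high eigenfunctions show that the data for $V$ determine the data for $V$ plus a constant. The general case then follows from a local Weyl law for measurable metrics.
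\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kurylev, Lassas and Uhlmann discovered in \cite{KLU} that non-linearity can make an inverse problem for a wave equation easier to solve. Differentiating the data with respect to several small parameters in the source isolates the interaction of linear waves, and this interaction acts as a new source inside the unknown region. They used it to recover the conformal class of a Lorentzian metric, and more general non-linearities were treated in \cite{LUW}. Feizmohammadi and Oksanen \cite{FO} recovered the potential in $(\Box_g+V)u+u^3=f$ from interactions of Gaussian beams.

These arguments follow waves along light rays, and so they require a regular metric. The linear theory has a similar limitation. The Boundary Control method \cite{BK} recovers time-independent metrics, also under Ricci curvature bounds \cite{AKKLT,HL}, but it rests on Tataru's unique continuation theorem \cite{Ta}. This theorem holds for Lipschitz metrics \cite[Appendix]{HL}. For H\"older continuous metrics in dimension three and higher, unique continuation fails even for elliptic equations \cite{Miller,Fi}. For bounded measurable conductivities, a counterexample to uniqueness in the three dimensional Calder\'on problem was recently announced in \cite{Op}.

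Here we show that the cubic wave equation allows the recovery of metrics with no regularity at all. Our main result (Theorem~\ref{t2} below) concerns a closed manifold with an arbitrary bounded measurable metric and an arbitrary bounded potential. In physical terms, it says that if a device can excite every normal mode of a body, then its non-linear response determines the body, together with the position and shape of the device. The hypothesis is needed for only one of the two bodies being compared. For every metric and a generic potential, it is satisfied by a single transducer, with one scalar input and one scalar output. The analogous statement for the linear equation is false, even for smooth metrics.

We keep the multi-fold linearization of \cite{KLU}, but we do not localize any wave. Instead, we add to a given interaction two copies of a high eigenfunction, and average over the spectrum. By the local Weyl law the averaged square of the eigenfunctions is constant, so the two extra waves have the same effect as adding a constant to $V$. Using interactions of all orders, we find the response of the equation with potential $V+s$. The new parameter $s$ removes the constraint that conservation of frequency places on the three-fold interaction, and this gives the integrals of all products of four eigenfunctions. As in \cite{FO}, we explain the argument in a flat geometry before turning to the general one.

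Several ingredients are borrowed. The shift of mass caused by a bath of fast waves is familiar from thermal field theory \cite{DJ}, and growing exponential inputs are standard in the theory of Volterra series \cite{Ru}. The Weyl law for measurable coefficients goes back to Birman and Solomyak \cite{BS}. Our last step, which passes from products of eigenfunctions to an isometry, follows Lamperti \cite{La} and Arendt, Biegert and ter Elst \cite{ABE}.

The result does not contain those of \cite{KLU,FO}: our coefficients are independent of time, and we use measurements of arbitrarily long duration. Among related works, smooth metrics have been recovered from non-linear waves with disjoint sources and receivers \cite{FLO}, and with observations at a single point \cite{Tz,NOT}. Rough coefficients in the non-linear term were recovered in Euclidean geometry in \cite{AT}.

\section{The case of a flat torus}\label{sec_torus}

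Let $M=\R^n/\mathbb Z^n$, $n\geq2$, with its flat metric $g$, distance $d$ and volume measure $\mu$. We write $(u,v)=\int_M uv\,d\mu$, without complex conjugation. Let $V\in L^\infty(M)$ be real, set $P=-\Delta_g+V$, and consider
\begin{equation}\label{wave}
\begin{cases}
\p_t^2u+Pu+u^3=f, &\text{on }(0,T)\times M,\\
u=\p_tu=0, &\text{on }\{0\}\times M.
\end{cases}
\end{equation}

We fix a real vector space $\HH$ and an element $h_0\in\HH$. A {\em profile map} is a linear map $S:\HH\to L^\infty(M;\R)$ such that $Sh_0\geq0$ and $Sh_0\neq0$. There are two main examples. If $\HH=C_c^\infty(\OO)$ and $S$ is the inclusion, we obtain measurements on an open set $\OO\subset M$. If $\HH=\R$, we obtain a single transducer with profile $Sh_0$.

An {\em input} is a finite sum $F=\sum a_i\otimes h_i$, with real $a_i\in C_c^\infty((0,\infty))$ and $h_i\in\HH$. We will see that for each $T>0$ and all small $\epsilon\in\R$, equation \eqref{wave} with $f=\epsilon\sum a_i(t)Sh_i$ has a unique bounded solution $u$ of finite energy. The source to solution map is
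$$
L(\epsilon F)(t,k)=(u(t),Sk),\qquad t\in[0,T],\ k\in\HH .
$$
Given two such systems, we write $L_1=L_2$ if, for each $F$ and $T$, the outputs agree for all sufficiently small $\epsilon$.

\begin{definition}
The profile map $S$ is {\em cyclic} for $P$ if no eigenfunction of $P$ is orthogonal to $S\HH$.
\end{definition}

Write $\Pi_\lambda$ for the orthogonal projection on $\ker(P-\lambda)$. Then $S$ is cyclic exactly when every real eigenfunction has the form $\Pi_\lambda Sh$.

\begin{theorem}\label{t1}
For $j=1,2$, let $V_j\in L^\infty(M;\R)$ and let $S_j$ be a profile map that is cyclic for $P_j=-\Delta_g+V_j$. If $L_1=L_2$, then there is an isometry $\Phi$ of the torus such that
$$
V_2=V_1\circ\Phi,\qquad S_2h=(S_1h)\circ\Phi\quad\forall h\in\HH.
$$
\end{theorem}

The cubic term is essential. There are smooth isospectral potentials, depending on one coordinate, that are not related by an isometry \cite{MT}. Let $\HH$ be the space of finite sequences, and let $S_j$ send its standard basis to an orthonormal eigenbasis of $P_j$, ordered by eigenvalue and starting with the positive ground state. Both maps are cyclic, and the two linear equations have identical data.

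Let us indicate how the non-linearity enters. Write $R(z)=(P+z)^{-1}$. The three-fold linearization with sources $e^{\zeta_it}Sh_i$ gives
\begin{equation}\label{quartic}
\mathcal I(z_1,\dots,z_4)=\int_M\prod_{i=1}^4R(z_i)Sh_i\,d\mu,
\end{equation}
but only on the hypersurface where $z_i=\zeta_i^2$ for $i\leq3$ and $z_4=(\zeta_1+\zeta_2+\zeta_3)^2$. Replacing $V$ by $V+s$ translates this hypersurface by $(s,s,s,s)$, and the translates fill an open set. To produce $s$, observe that $(v+w)^3$ contains the term $3v^2w$. If $v$ oscillates rapidly and has constant mean square, it acts on $w$ as a constant potential. Lemmas \ref{lem_high} and \ref{lem_shift} make this precise.

In Section~\ref{sec_heat} we collect properties of the heat kernel, and in Section~\ref{sec_source} we solve the forward problem. The linearizations are computed in Section~\ref{sec_multi}, the potential is shifted in Section~\ref{sec_shift}, and the proof is concluded in Section~\ref{sec_rec}. Until its last paragraph, the argument uses flatness only through the properties of the heat kernel stated next. With the general case in mind, we write $(M_j,g_j,\mu_j)$ for the copy of the torus that carries $V_j$.

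\subsection{The heat kernel}\label{sec_heat}

For $\tau>0$, the kernel $p^0_\tau$ of $e^{\tau\Delta_g}$ is continuous on $M\times M$ and satisfies
\begin{gather}
0<p^0_\tau(x,y)\leq C\max(1,\tau^{-n/2})\,e^{-c\,d(x,y)^2/\tau},\qquad \int_Mp^0_\tau(x,y)\,d\mu(y)=1,\label{gauss}\\
\lim_{\tau\to0}(4\pi\tau)^{n/2}p^0_\tau(x,x)=1\quad\text{for almost every }x.\label{weyl}
\end{gather}
We fix a number $m$ that bounds the $L^\infty$ norms of the potentials under consideration.

\begin{lemma}\label{lem_heat}
The operator $P\geq -m$ has discrete spectrum, and the following hold.
\begin{itemize}
\item[(i)] The eigenfunctions are continuous and span a dense subspace of $C(M)$. The lowest eigenvalue is simple and has a strictly positive normalized eigenfunction $\varphi$.
\item[(ii)] The eigenfunction expansion of the kernel $p_\tau$ of $e^{-\tau P}$ converges uniformly, and $e^{-m\tau}p^0_\tau\leq p_\tau\leq e^{m\tau}p^0_\tau$. Moreover,
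$$K_\tau(x):=(4\pi\tau)^{n/2}p_\tau(x,x)\to1\quad\text{in $L^1(M)$ as $\tau\to0$.}$$
\item[(iii)] If $1\leq q\leq r\leq\infty$ and $1/q-1/r<2/n$, then $R(z):L^q\to L^r$ is bounded uniformly for $\Re z\geq m+1$.
\item[(iv)] As an operator on $L^\infty$, $R(z)$ is meromorphic in $\C$, with a simple pole of residue $\Pi_\lambda$ at $z=-\lambda$ for each eigenvalue $\lambda$, and no other poles.
\end{itemize}
\end{lemma}

\begin{proof}
The Trotter formula gives the two-sided bound in (ii) almost everywhere. Thus $e^{-\tau P}$ has a bounded kernel for every $\tau>0$. It follows that it is of trace class, and that a normalized eigenfunction $\psi$ with eigenvalue $\lambda$ satisfies $\|\psi\|_{L^\infty}\leq C_\tau e^{\tau\lambda/4}$. The operator $(1-\Delta_g)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\Delta_g}d\tau$ maps $L^\infty$ to $C(M)$, so $\psi=(1-\Delta_g)^{-1}(1+\lambda-V)\psi$ is continuous. Hence the expansion of $p_\tau$ converges uniformly, the two-sided bound holds everywhere, and (ii) follows from \eqref{weyl} by dominated convergence.

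If $f\in C(M)$, then $e^{-\tau P}f\to f$ uniformly by (ii) and \eqref{gauss}. Since $e^{-\tau P}:L^2\to C(M)$ is bounded, $e^{-\tau P}f$ is a uniform limit of sums of eigenfunctions. The claim about $\varphi$ is the Perron--Frobenius theorem for the positive kernel $p_\tau$. This proves (i).

By interpolation, the norm of $e^{-\tau P}:L^q\to L^r$ is at most a constant times $e^{m\tau}\max(1,\tau^{-\frac n2(\frac1q-\frac1r)})$. Taking the Laplace transform gives (iii). Finally, let $z_0=m+1$. For large $N$, the operator $R(z_0)^N$ maps $L^2$ to $L^\infty$, and (iv) follows from
$$
R(z)=\sum_{i=0}^{N-1}(z_0-z)^iR(z_0)^{i+1}+(z_0-z)^NR(z_0)^NR(z).\qedhere
$$
\end{proof}

\subsection{Source terms}\label{sec_source}

We translate time so that the final time is $0$. Set $\sigma=\sqrt{m+2}$, $\kappa=n+1$ and $q_i=2\kappa/i$, so that $q_0=\infty$ and $q_\kappa=2$. Let $X$ be the Banach space of complex valued functions $u\in\bigcap_{i=0}^\kappa C^i((-\infty,0];L^{q_i}(M))$ with
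$$
\|u\|_X=\sum_{i=0}^\kappa\sup_{t\leq0}e^{-\sigma t}\|\p_t^iu(t)\|_{L^{q_i}}<\infty .
$$
The causal solution of $(\p_t^2+P)u=f$ is
$$
Gf(t)=\int_0^\infty\frac{\sin(r\sqrt P)}{\sqrt P}f(t-r)\,dr .
$$

\begin{lemma}
The product $X\times X\to X$ and the operator $G:X\to X$ are bounded.
\end{lemma}

\begin{proof}
The first claim follows from the Leibniz rule and H\"older's inequality, since $1/q_i+1/q_l=1/q_{i+l}$ and $e^{2\sigma t}\leq e^{\sigma t}$.

Let $u=Gf$. The norm of $\sin(r\sqrt P)/\sqrt P:L^2\to H^1$ is at most $C(1+r)e^{\sqrt m\,r}$. Thus $u\in C^\kappa((-\infty,0];H^1)$ and $\|\p_t^iu(t)\|_{H^1}\leq Ce^{\sigma t}\|f\|_X$ for $i\leq\kappa$. As $H^1\subset L^{q_{\kappa-1}}$, this gives the required continuity and bound for $i=\kappa-1$ and $i=\kappa$.

We continue by downward induction. Suppose that $\p_t^{i+2}u$ is continuous with values in $L^{q_{i+2}}$, with norm at most $Ce^{\sigma t}\|f\|_X$. Integrating twice from $-\infty$ shows the same for $\p_t^iu$. With $z_0=m+1$ we have
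$$
\p_t^iu=R(z_0)\big(\p_t^if-\p_t^{i+2}u+z_0\p_t^iu\big),
$$
and $R(z_0)$ maps $L^{q_{i+2}}$ to $L^{q_i}$ because $1/\kappa<2/n$.
\end{proof}

By the contraction principle, $u=G(f-u^3)$ has a unique small solution $u\in X$ for small $f\in X$, and $u$ depends holomorphically on $f$. If $f$ vanishes for $t\leq-T$, so does $u$. This solves \eqref{wave}. Uniqueness among bounded solutions of finite energy follows from Gr\"onwall's inequality.

Suppose now that $L_1=L_2$. By polarization, the derivatives of all orders at $f=0$ of the two outputs at time $0$ agree on sources $a(t)S_jh$, where $a$ is smooth and has bounded support in $(-\infty,0]$. By multilinearity $a$ may be complex. By continuity in $X$, we may also take $a(t)=e^{\zeta t}$ with $\Re\zeta>\sigma$.

\subsection{Multi-parameter family of sources}\label{sec_multi}

Let $I$ be a finite non-empty set. For $i\in I$, let $h_i\in\HH$ and $\Re\zeta_i>\sigma$, and write $\zeta_J=\sum_{i\in J}\zeta_i$ for $J\subset I$. For complex $s$ with $|s|<1$, define $w_J\in L^\infty(M)$ by
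\begin{equation}\label{rec}
w_{\{i\}}=R(s+\zeta_i^2)Sh_i,\qquad
w_J=-R(s+\zeta_J^2)\sum w_{J_1}w_{J_2}w_{J_3}\quad\text{if }|J|\geq2.
\end{equation}
The sum is over ordered partitions of $J$ into three non-empty sets, so $w_J=0$ when $|J|=2$. If $\lambda\geq-m$ and $\Re\zeta>\sigma$, then
$$|\lambda+\zeta^2|=|\zeta+i\sqrt\lambda|\,|\zeta-i\sqrt\lambda|\geq(\Re\zeta)^2-m>2.$$
Hence the resolvents in \eqref{rec} exist, and for $k\in\HH$ the function
$$
\A^I(s,\zeta)=(w_I,Sk)
$$
is holomorphic in $s$ and $\zeta=(\zeta_i)_{i\in I}$. For $N\geq1$, consider the statement
\begin{equation}\tag{$C_N$}
\A^I_1(s,\zeta)-\A^I_2(s,\zeta)=O(s^N)\ \text{ as } s\to0,\quad\text{for all } I,\ \zeta_i,\ h_i \text{ and } k.
\end{equation}

Let $u$ be the solution with source $\sum_{i\in I}\epsilon_ie^{\zeta_it}Sh_i$. Since $G(e^{\zeta t}v)=e^{\zeta t}R(\zeta^2)v$, we have
$$\Big(\prod_{i\in J}\p_{\epsilon_i}\Big)u\Big|_{\epsilon=0}=e^{\zeta_Jt}\,w_J|_{s=0}.$$
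Therefore $L_1=L_2$ implies $(C_1)$, which we assume from now on.

\subsubsection{The linear data}

When $I$ has one element, $(C_1)$ says that $(R_j(z)S_jh,S_jk)$ is independent of $j$. Taking residues gives
$$
(\Pi_{1,\lambda}S_1h,\Pi_{1,\lambda}S_1k)=(\Pi_{2,\lambda}S_2h,\Pi_{2,\lambda}S_2k),\qquad\forall\lambda\in\R .
$$
As $S_1$ is cyclic, the rule
\begin{equation}\label{defU}
U\Pi_{1,\lambda}S_1h=\Pi_{2,\lambda}S_2h
\end{equation}
defines a real linear isometry $U:L^2(M_1)\to L^2(M_2)$. It sends eigenfunctions to eigenfunctions with the same eigenvalue, and $US_1=S_2$. The smallest $\lambda$ with $\Pi_{j,\lambda}S_jh_0\neq0$ is the lowest eigenvalue of $P_j$, and this projection is a positive multiple of $\varphi_j$. Hence $U\varphi_1=\varphi_2$.

Let $(\psi_a)$ be a real orthonormal eigenbasis of $P_1$, with eigenvalues $\lambda_a$. As $S_2$ is cyclic, $U$ is onto, and Lemma~\ref{lem_heat}(ii) gives
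\begin{equation}\label{W}
W_\tau:=(4\pi\tau)^{n/2}\sum_ae^{-\tau\lambda_a}(U\psi_a)^2\to1\quad\text{in }L^1(M_2)\text{ as }\tau\to0 .
\end{equation}
Before Lemma~\ref{lem_iso}, the cyclicity of $S_2$ will be used only through \eqref{W}.

\subsubsection{Two additional waves}

Fix $I$, $h_i$, $k$ and real numbers $\zeta_i>3\sigma$. Add to $I$ two indices $+$ and $-$, with frequencies satisfying $\Re\zeta_\pm>-\sigma$. Given $\psi,\psi'\in L^\infty(M)$, run the recursion \eqref{rec} with $w_{\{+\}}=\psi$, $w_{\{-\}}=\psi'$ and $w_{\{+,-\}}=0$, and set
$$
B(s,\zeta_+,\zeta_-)[\psi,\psi']=(w_{I\cup\{+,-\}},Sk).
$$
Every set $J$ that meets $I$ has $\Re\zeta_J>\sigma$. Thus $B$ is a holomorphic family of bounded bilinear forms on $L^\infty$. We write
$$
B_\lambda(s)=B(s,i\omega,-i\omega),\qquad\omega=\sqrt{\lambda+s}.
$$
For $\lambda\geq2$ this is holomorphic in $|s|<1$, and $B_\lambda(0)$ is defined for all $\lambda\geq-m$.

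\begin{lemma}\label{lem_res}
Assume $(C_N)$ and let $h,h'\in\HH$. Then
$$
B_{1,\lambda}(s)[\Pi_{1,\lambda}S_1h,\Pi_{1,\lambda}S_1h']-B_{2,\lambda}(s)[\Pi_{2,\lambda}S_2h,\Pi_{2,\lambda}S_2h']
$$
vanishes at $s=0$ for all $\lambda\geq-m$, and is $O(s^N)$ for $\lambda\geq2$.
\end{lemma}

\begin{proof}
Put $z_\pm=s+\zeta_\pm^2$ and
$$
\Theta_j(s,\zeta_+,\zeta_-)=B_j(s,\zeta_+,\zeta_-)\big[(z_++\lambda)R_j(z_+)S_jh,\ (z_-+\lambda)R_j(z_-)S_jh'\big].
$$
Let $Z$ be the half-plane $\Re\zeta>-\sigma$ with those $\zeta$ removed for which $-\zeta^2$ is an eigenvalue of $P_1$ or $P_2$ other than $\lambda$. The set $Z$ is open and connected, and $\Theta_j$ is holomorphic near $\{0\}\times Z\times Z$ by Lemma~\ref{lem_heat}(iv).

For $\Re\zeta_\pm>\sigma$ we have $\Theta_j=(z_++\lambda)(z_-+\lambda)\A_j^{I\cup\{+,-\}}$. Hence the Taylor coefficients in $s$ of $\Theta_1-\Theta_2$ of order less than $N$ vanish there, and so on all of $Z\times Z$. Now substitute $\zeta_\pm=\pm i\omega$, for which $(z_\pm+\lambda)R_j(z_\pm)=\Pi_{j,\lambda}$.
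\end{proof}

\subsection{Shift of the potential}\label{sec_shift}

We keep $I$, $h_i$, $k$ and the real numbers $\zeta_i>3\sigma$ fixed. The next lemma concerns one system at a time.

\begin{lemma}\label{lem_high}
There are linear functionals $\ell_s$ on $L^1(M)$, bounded uniformly for $|s|<1$, such that $\ell_s(1)=\p_s\A^I(s,\zeta)$ and
$$
\big|B_\lambda(s)[\psi,\psi]-6\,\ell_s(\psi^2)\big|\leq C\lambda^{-1/2}
$$
for all $\lambda\geq2$, $|s|<1$ and $\psi\in L^\infty(M)$ with $\|\psi\|_{L^2}=1$. The constant $C$ does not depend on $\lambda$, $s$ or $\psi$.
\end{lemma}

\begin{proof}
Let $J\subset I$ be non-empty and write $R_J=R(s+\zeta_J^2)$. By Lemma~\ref{lem_heat}(iii), $R_J$ is bounded on $L^1$ and on $L^\infty$, uniformly in $s$. In particular $\|w_J\|_{L^\infty}\leq C$. For $W\in L^1$, define $v_J[W]\in L^1$ by
\begin{equation}\label{recv}
v_J=-R_J\Big(Ww_J+3\sum w_{J_1}w_{J_2}v_{J_3}\Big),
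\end{equation}
with the sum as in \eqref{rec}, and let $\ell_s(W)=(v_I[W],Sk)$. These functionals are uniformly bounded. Differentiating \eqref{rec} and using $\p_sR_J=-R_J^2$ shows that $v_J[1]=\p_sw_J$. Hence $\ell_s(1)=\p_s\A^I$.

The terms with one additional index satisfy
$$
w_{J\cup\{\pm\}}=-3R\big(s+(\zeta_J\pm i\omega)^2\big)\sum w_{J_1}w_{J_2}w_{J_3\cup\{\pm\}},
$$
where now $J_3$ may be empty. The number
$$s+(\zeta_J\pm i\omega)^2=\zeta_J^2-\lambda\pm2i\zeta_J\omega$$
has imaginary part $\pm2\zeta_J\Re\omega$. As $P$ is self-adjoint, this resolvent has norm at most $C\lambda^{-1/2}$ on $L^2$. Induction on $|J|$ gives
\begin{equation}\label{small}
\|w_{J\cup\{\pm\}}\|_{L^2}\leq C\lambda^{-1/2},\qquad J\neq\emptyset .
\end{equation}

For the terms with both additional indices, we sort the partitions according to whether $+$ and $-$ lie in different sets or in the same one. Since $\zeta_++\zeta_-=0$,
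$$
w_{J\cup\{+,-\}}=-R_J\Big(6\sum w_{J_1}w_{J_2\cup\{+\}}w_{J_3\cup\{-\}}+3\sum w_{J_1}w_{J_2}w_{J_3\cup\{+,-\}}\Big).
$$
In the first sum $J_2$ and $J_3$ may be empty, and in the second all three sets are non-empty. The term of the first sum with $J_2=J_3=\emptyset$ is $\psi^2w_J$. Its other terms are $O(\lambda^{-1/2})$ in $L^1$, by \eqref{small} and the Cauchy--Schwarz inequality. Comparing with \eqref{recv}, we obtain by induction
$$\|w_{J\cup\{+,-\}}-6v_J[\psi^2]\|_{L^1}\leq C\lambda^{-1/2}.$$
It remains to take $J=I$ and pair with $Sk\in L^\infty$.
\end{proof}

\begin{lemma}\label{lem_shift}
Assume $(C_1)$ and \eqref{W}. Then $\A_1^I(s,\zeta)=\A_2^I(s,\zeta)$ for all $|s|<1$ and all $I$, $\zeta_i$, $h_i$ and $k$.
\end{lemma}

\begin{proof}
It is enough to show that $(C_N)$ implies $(C_{N+1})$. Let $\zeta_i>3\sigma$ be real, and set
$$
\Xi_\tau(s)=(4\pi\tau)^{n/2}\sum_{\lambda_a\geq2}e^{-\tau\lambda_a}\Big(B_{1,\lambda_a}(s)[\psi_a,\psi_a]-B_{2,\lambda_a}(s)[U\psi_a,U\psi_a]\Big).
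$$
By Lemma~\ref{lem_high} the series converges uniformly in the disc $|s|<1$. By Lemma~\ref{lem_res} and \eqref{defU}, each term is holomorphic and $O(s^N)$. The same is therefore true of $\Xi_\tau$.

As $\tau\to0$, each weight $(4\pi\tau)^{n/2}e^{-\tau\lambda_a}$ tends to zero, while their sum $\int K_{1,\tau}\,d\mu_1$ stays bounded. Thus neither the errors $O(\lambda_a^{-1/2})$ nor the finitely many omitted eigenvalues contribute in the limit. Uniformly in the disc,
$$
\Xi_\tau(s)=6\,\ell_{1,s}(K_{1,\tau})-6\,\ell_{2,s}(W_\tau)+o(1)\longrightarrow6\,\p_s\big(\A_1^I-\A_2^I\big)(s,\zeta).
$$
A uniform limit of holomorphic functions that are $O(s^N)$ is $O(s^N)$. Together with $(C_1)$, this gives $\A_1^I-\A_2^I=O(s^{N+1})$ for real $\zeta_i>3\sigma$. The Taylor coefficients in $s$ are holomorphic in $\zeta$, so $(C_{N+1})$ follows.
\end{proof}

\subsection{Recovery of $V$}\label{sec_rec}

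\begin{lemma}\label{lem_comp}
Assume $(C_1)$ and \eqref{W}. There is a continuous surjection $\Phi:M_2\to M_1$ such that $\Phi_*\mu_2=\mu_1$ and $Uf=f\circ\Phi$ for all $f\in L^2(M_1)$.
\end{lemma}

\begin{proof}
For $I=\{1,2,3\}$ and $k=h_4$ we have $\A^I=-6\,\mathcal I(z)$, where $\mathcal I$ is given by \eqref{quartic} and
$$
z_i=s+\zeta_i^2\quad(i=1,2,3),\qquad z_4=s+(\zeta_1+\zeta_2+\zeta_3)^2 .
$$
The map $(s,\zeta)\mapsto z$ has invertible differential when the $\zeta_i$ are positive. Indeed, if $dz_1=dz_2=dz_3=0$, then $d\zeta_i=-ds/(2\zeta_i)$ and
$$
dz_4=\big(1-(\zeta_1+\zeta_2+\zeta_3)(\zeta_1^{-1}+\zeta_2^{-1}+\zeta_3^{-1})\big)\,ds,
$$
with a coefficient that is at most $-8$. By Lemma~\ref{lem_shift}, $\mathcal I_1=\mathcal I_2$ on an open subset of $\C^4$, and hence wherever both are defined. We take residues in each variable and use the cyclicity of $S_1$ to get
\begin{equation}\label{four}
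\int_{M_2}Uf_1\,Uf_2\,Uf_3\,Uf_4\,d\mu_2=\int_{M_1}f_1f_2f_3f_4\,d\mu_1
\end{equation}
for real finite sums of eigenfunctions $f_i$. In particular $U$ preserves their $L^4$ norms, and \eqref{four} extends to real $f_i\in C(M_1)$ by Lemma~\ref{lem_heat}(i).

As $\int W_\tau\,d\mu_2=\int K_{1,\tau}\,d\mu_1$, the two volumes agree by \eqref{W}. The function $e=U1$ thus satisfies
$$\int_{M_2}(e^2-1)^2d\mu_2=\mu_1(M_1)-2\mu_1(M_1)+\mu_2(M_2)=0.$$
So $\tilde U=eU$ satisfies \eqref{four} and $\tilde U1=1$. Expanding the square and applying \eqref{four} to each term, we find
$$
\int_{M_2}\big(\tilde U(ff')-\tilde Uf\,\tilde Uf'\big)^2d\mu_2=0,\qquad\forall f,f'\in C(M_1;\R).
$$
Hence $\tilde U$ is multiplicative, and it preserves non-negativity because it preserves squares. As $e\,\tilde U\varphi_1=\varphi_2>0$, we get $e=1$ and $U=\tilde U$.

Being positive and unital, $U$ is a contraction in the supremum norm. It sends eigenfunctions to continuous functions, so it is a unital algebra homomorphism $C(M_1)\to C(M_2)$. It is therefore composition with a continuous map $\Phi:M_2\to M_1$. The identity $(Uf,U1)=(f,1)$ says that $\Phi_*\mu_2=\mu_1$, and so $Uf=f\circ\Phi$ on all of $L^2$. The image of $\Phi$ is closed and has full measure, and is thus $M_1$.
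\end{proof}

\begin{lemma}\label{lem_iso}
If in addition $U$ is onto, then $\Phi$ is a bi-Lipschitz homeomorphism, and $g_2=\Phi^*g_1$ and $V_2=V_1\circ\Phi$ almost everywhere.
\end{lemma}

\begin{proof}
Now $UP_1=P_2U$. Every eigenfunction of $P_2$ has the form $\psi\circ\Phi$, and these functions separate points by Lemma~\ref{lem_heat}(i). So $\Phi$ is injective, and hence a homeomorphism.

Write $\mathcal E_j(f,f')=\int\langle df,df'\rangle_{g_j}d\mu_j$. The operator $U$ maps the form domain $H^1(M_1)$ onto $H^1(M_2)$, and
$$
\mathcal E_2(Uf,Uf')+(V_2Uf,Uf')=\mathcal E_1(f,f')+(V_1f,f').
$$
Taking $f'=1$ gives $V_2=UV_1$, and then $\mathcal E_2(Uf,Uf')=\mathcal E_1(f,f')$. Bounded real $H^1$ functions $f$ and $\chi$ satisfy
$$
\int\chi\,|df|_{g_j}^2\,d\mu_j=\mathcal E_j(f,f\chi)-\tfrac12\mathcal E_j(f^2,\chi).
$$
As $U$ is multiplicative, it follows that $|d(f\circ\Phi)|_{g_2}=|df|_{g_1}\circ\Phi$ almost everywhere, for each $f\in C^\infty(M_1)$. Thus $f\circ\Phi$ is Lipschitz. Applying this to the components of an embedding of $M_1$ in a Euclidean space shows that $\Phi$ is Lipschitz, and by symmetry so is $\Phi^{-1}$. Applying it also to the pairwise sums of these components, and using the chain rule, shows that $d\Phi$ is an isometry almost everywhere.
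\end{proof}

On the flat torus, a Lipschitz map whose differential is almost everywhere an isometry does not increase distances. This applies to $\Phi$ and to $\Phi^{-1}$, so $\Phi$ is an isometry. As $S_2=US_1$, Theorem~\ref{t1} is proved.

\section{The case of bounded measurable geometries}\label{sec_general}

Let $M$ be a smooth, closed and connected manifold of dimension $n\geq2$. A {\em bounded measurable metric} on $M$ is a measurable field $g$ of inner products such that $C^{-1}g_0\leq g\leq Cg_0$ for a smooth Riemannian metric $g_0$ and some $C>0$. The distance $d$, Lipschitz maps and Sobolev spaces are defined using $g_0$, while $\mu$ is the volume measure of $g$. The operator $-\Delta_g$ is the self-adjoint operator in $L^2(M,\mu)$ given by the form $\int|du|_g^2\,d\mu$ on $H^1(M)$.

By a {\em system} we mean a quadruple $(M,g,V,S)$, where $V\in L^\infty(M;\R)$ and $S$ is a profile map. The operator $P$, the map $L$ and cyclicity are defined as in Section~\ref{sec_torus}. The following is our main result.

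\begin{theorem}\label{t2}
Let $(M_j,g_j,V_j,S_j)$, $j=1,2$, be systems of dimension $n\geq2$, and suppose that $S_1$ is cyclic for $P_1$. If $L_1=L_2$, then there is a bi-Lipschitz homeomorphism $\Phi:M_2\to M_1$ such that, almost everywhere,
$$
g_2=\Phi^*g_1,\qquad V_2=V_1\circ\Phi,\qquad S_2h=(S_1h)\circ\Phi\quad\forall h\in\HH .
$$
\end{theorem}

Conversely, any such $\Phi$ preserves the data. Some hypothesis on $S_1$ is needed: if $V=0$ and the only profiles are constants, then the solutions are constant in space and the data see only the volume. The linear version of the theorem fails for any isospectral pair of non-isometric manifolds, such as Milnor's tori \cite{Milnor}, by the construction after Theorem~\ref{t1}.

Taking $\HH=C_c^\infty(\OO)$ gives a result for the usual local measurements.

\begin{corollary}\label{cor_local}
Let $\OO$ be a non-empty open subset of both $M_1$ and $M_2$, on which $g_1=g_2$. Suppose that no eigenfunction of $P_1$ vanishes identically on $\OO$. If for every $T>0$ the solutions of \eqref{wave} agree on $(0,T)\times\OO$ for all small $f\in C_c^\infty((0,\infty)\times\OO)$, then $g_2=\Phi^*g_1$ and $V_2=V_1\circ\Phi$ for a bi-Lipschitz homeomorphism $\Phi$ that is the identity on $\OO$.
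\end{corollary}

By unique continuation, the hypothesis on eigenfunctions holds for all bounded measurable $g_1$ and $V_1$ when $n=2$ \cite{Al}, and for Lipschitz $g_1$ in any dimension \cite{AKS}. We do not know whether it can be dropped when $n\geq3$. However, it holds generically for every metric, and in a much stronger form.

\begin{proposition}\label{prop_generic}
Let $g$ be a bounded measurable metric, and let $V_0,b\in L^\infty(M;\R)$ with $b\neq0$. For all $V$ in a dense $G_\delta$ subset of $V_0+C^\infty(M;\R)$, the eigenvalues of $-\Delta_g+V$ are simple and no eigenfunction is orthogonal to $b$.
\end{proposition}

\begin{corollary}
Let $b\geq0$ and $V$ be as in Proposition~\ref{prop_generic}. Then the map $a\mapsto(u(\cdot),b)$ between functions of time, where $u$ solves \eqref{wave} with $f=a(t)b$, determines $(M,g,V,b)$ up to a bi-Lipschitz isometry among all systems of dimension $n$ with one profile.
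\end{corollary}

The sources and the receivers may also be separated. Let $\mathcal K$ be a second real vector space with a distinguished element $k_0$, let $D_j:\mathcal K\to L^\infty(M_j;\R)$ be profile maps, and define $L_j$ using the outputs $(u(t),D_jk)$, $k\in\mathcal K$.

\begin{theorem}\label{t3}
Suppose that $S_j$ and $D_j$ are cyclic for $P_j$, $j=1,2$. If $L_1=L_2$, then the conclusion of Theorem~\ref{t2} holds, and $D_2k=(D_1k)\circ\Phi$ for all $k\in\mathcal K$.
\end{theorem}

In Section~\ref{sec_kernel} we verify \eqref{gauss} and \eqref{weyl} for bounded measurable metrics. Theorems \ref{t2} and \ref{t3} are proved in Section~\ref{sec_proof}, and Proposition~\ref{prop_generic} in Section~\ref{sec_generic}.

\section{Heat kernels}\label{sec_kernel}

\subsection{Gaussian bounds}

In local coordinates the heat equation reads
\begin{equation}\label{heat}
\rho\,\p_\tau q=\dv(A\nabla q),\qquad\rho=\sqrt{\det g},\quad A=\rho\,g^{-1}.
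\end{equation}
We use two facts from the theory of Nash, Moser and Aronson, see \cite{SC} for operators of this form on manifolds. First, $e^{\tau\Delta_g}$ has a positive continuous kernel that satisfies the upper bound in \eqref{gauss}. Second, bounded weak solutions of \eqref{heat} satisfy interior H\"older estimates, whose constants depend on $\rho$ and $A$ only through their upper and lower bounds. The integral identity in \eqref{gauss} holds because $\Delta_g1=0$.

\subsection{The local Weyl law}

The following pointwise form of the Weyl law is proved by the usual rescaling argument.

\begin{lemma}
Every bounded measurable metric satisfies \eqref{weyl}.
\end{lemma}

\begin{proof}
Let $x_0$ be a Lebesgue point of $g$. Choose coordinates $|x|<\delta$ centred at $x_0$ in which $g(0)$ is the identity matrix. As $r\to0$, the coefficients $\rho_r(y)=\rho(ry)$ and $A_r(y)=A(ry)$ stay uniformly bounded, and converge in $L^2_{\rm loc}(\R^n)$ to $1$ and to the identity. The function
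$$
q_r(\tau,y)=r^np^0_{r^2\tau}(ry,0),\qquad0<\tau<r^{-2},\quad|y|<\delta/r,
$$
solves \eqref{heat} with coefficients $\rho_r$ and $A_r$. By \eqref{gauss},
\begin{equation}\label{qbound}
0\leq q_r(\tau,y)\leq C\tau^{-n/2}e^{-c|y|^2/\tau}.
\end{equation}

By the H\"older and Caccioppoli estimates, every sequence $r\to0$ has a subsequence along which $q_r\to q$ locally uniformly in $(0,\infty)\times\R^n$, and $\nabla q_r\to\nabla q$ weakly in $L^2_{\rm loc}$. The limit solves $\p_\tau q=\Delta q$ and satisfies \eqref{qbound}. The mass of $p^0_{r^2\tau}(\cdot,x_0)$ outside the chart tends to zero, so $\int q(\tau,y)\,dy=1$ by dominated convergence. Together with \eqref{qbound}, this shows that $q(\varepsilon,\cdot)$ tends to the Dirac mass at the origin as $\varepsilon\to0$.

Uniqueness of bounded solutions gives $q(1,\cdot)=e^{(1-\varepsilon)\Delta}q(\varepsilon,\cdot)$, and hence $q(1,0)=(4\pi)^{-n/2}$. This value does not depend on the subsequence, so $r^np^0_{r^2}(x_0,x_0)\to(4\pi)^{-n/2}$.
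\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{sec_proof}

By Section~\ref{sec_kernel}, Lemmas \ref{lem_heat}--\ref{lem_iso} hold for bounded measurable metrics, with the same proofs. In the setting of Theorem~\ref{t2} we thus have $(C_1)$ and the isometry $U$ in \eqref{defU}, with $US_1=S_2$ and $U\varphi_1=\varphi_2$. Since $S_2$ is no longer assumed to be cyclic, we must prove \eqref{W}, and then that $U$ is onto.

\subsection{Interaction with the ground state}\label{sec_ground}

For $I=\{1\}$ and $z=\zeta_1^2$, the recursion \eqref{rec} gives
$$
B_\lambda(0)[\psi,\psi']=-6\int_M\psi\,\psi'\,R(z)Sh_1\,R(z)Sk\,d\mu .
$$
We apply Lemma~\ref{lem_res}, continue analytically in $z$, and take the coefficient of $(z+\lambda')^{-2}$ at $z=-\lambda'$. It follows that
\begin{equation}\label{pair}
\int_{M_j}\Pi_{j,\lambda}S_jh\ \Pi_{j,\lambda}S_jh'\ \Pi_{j,\lambda'}S_jh_1\ \Pi_{j,\lambda'}S_jk\,d\mu_j
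\end{equation}
is independent of $j$, for all $\lambda,\lambda'\in\R$. Take $\lambda'$ to be the lowest eigenvalue and $h_1=k=h_0$. We get $\int(U\psi_a)^2\varphi_2^2\,d\mu_2=\int\psi_a^2\varphi_1^2\,d\mu_1$ for each $a$, and therefore
\begin{equation}\label{Wground}
\int_{M_2}W_\tau\,\varphi_2^2\,d\mu_2=\int_{M_1}K_{1,\tau}\,\varphi_1^2\,d\mu_1\to1 .
\end{equation}
Also $\int K_{2,\tau}\varphi_2^2\,d\mu_2\to1$. The functions $U\psi_a$ are part of an orthonormal eigenbasis of $P_2$, so $W_\tau\leq K_{2,\tau}$. As $\varphi_2$ is bounded away from zero, $K_{2,\tau}-W_\tau\to0$ in $L^1$. This proves \eqref{W}.

\subsection{Recovery of $g$ and $V$}

Lemma~\ref{lem_comp} now gives $Uf=f\circ\Phi$ with $\Phi_*\mu_2=\mu_1$. Disintegrate $\mu_2=\int\nu_y\,d\mu_1(y)$, with probability measures $\nu_y$ on the fibres $\Phi^{-1}(y)$. Then $U^*f(y)=\int f\,d\nu_y$. The measure $\beta=\int\nu_y\otimes\nu_y\,d\mu_1(y)$ on $M_2\times M_2$ has both marginals equal to $\mu_2$, and
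\begin{equation}\label{beta}
\|U^*f\|_{L^2}^2=\int f(x)f(x')\,d\beta(x,x'),\qquad\forall f\in C(M_2;\R).
\end{equation}
Complete the functions $U\psi_a$ to an orthonormal eigenbasis of $P_2$. The left-hand side of \eqref{beta} is $1$ for the $U\psi_a$ and $0$ for the remaining elements. Summing the uniformly convergent expansion of the heat kernel, we obtain
$$
\int_{M_2}W_\tau\,d\mu_2=(4\pi\tau)^{n/2}\int p_{2,\tau}(x,x')\,d\beta(x,x').
$$

Let $\tau\to0$. The left-hand side tends to $\mu_2(M_2)$, which is the total mass of $\beta$. Off the diagonal, $\tau^{n/2}p_{2,\tau}$ is bounded and tends to zero pointwise, by \eqref{gauss}. The restriction of $\beta$ to the diagonal has the form $\theta\mu_2$ with $0\leq\theta\leq1$, and it contributes
$$\int K_{2,\tau}\,\theta\,d\mu_2\to\int\theta\,d\mu_2.$$
Hence the diagonal carries all the mass of $\beta$. By \eqref{beta}, $U^*$ is an isometry, so $U$ is onto. Lemma~\ref{lem_iso} and $S_2=US_1$ complete the proof of Theorem~\ref{t2}. In Corollary~\ref{cor_local}, we have $h\circ\Phi=h$ for all $h\in C_c^\infty(\OO)$, so $\Phi$ is the identity on $\OO$.

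\subsection{Separate sources and receivers}

We turn to Theorem~\ref{t3}. Replace the output profile $Sk$ by $Dk$ in the definitions of $\A^I$, $B$ and $\ell_s$, and in the last factors of \eqref{quartic} and \eqref{pair}. Then $(C_1)$ and Lemmas \ref{lem_res} and \ref{lem_high} hold as before, and \eqref{pair} is again independent of $j$. The linear data now give only
\begin{equation}\label{lin}
(\Pi_{1,\lambda}S_1h,\Pi_{1,\lambda}D_1k)=(\Pi_{2,\lambda}S_2h,\Pi_{2,\lambda}D_2k),
\end{equation}
so a new argument is needed to construct $U$.

Taking $h=h_0$ and $k=k_0$ in \eqref{lin} shows that $P_1$ and $P_2$ have the same lowest eigenvalue $\lambda_0$. Write $\Pi_{j,\lambda_0}S_jh_0=\alpha_j\varphi_j$ and $\Pi_{j,\lambda_0}D_jk_0=\gamma_j\varphi_j$. These four constants are positive, and $\alpha_1\gamma_1=\alpha_2\gamma_2$. Consider the inner products $[u,v]_j=\int uv\,\varphi_j^2\,d\mu_j$.

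First use \eqref{pair} with $\lambda'=\lambda_0$, $h_1=h_0$ and $k=k_0$. Since both $S_j$ are cyclic, it shows that \eqref{defU} defines a bijection $U:\ker(P_1-\lambda)\to\ker(P_2-\lambda)$ that takes $[\cdot,\cdot]_1$ to $[\cdot,\cdot]_2$. Next use \eqref{pair} with $\lambda=\lambda_0$ and $h=h'=h_0$. With $c=\alpha_2^2/\alpha_1^2$, it gives
$$
[\psi,\Pi_{1,\lambda'}D_1k]_1=c\,[U\psi,\Pi_{2,\lambda'}D_2k]_2,\qquad\forall\psi\in\ker(P_1-\lambda').
$$
Hence $U\Pi_{1,\lambda'}D_1k=c\,\Pi_{2,\lambda'}D_2k$. By \eqref{lin} and the cyclicity of $D_1$, we have $(U\psi,U\psi')=c\,(\psi,\psi')$ on each eigenspace. Thus $W_\tau=cK_{2,\tau}$. Equation \eqref{Wground} still holds, because $[U\psi_a,U\psi_a]_2=[\psi_a,\psi_a]_1$, and it forces $c=1$.

So $U$ extends to a unitary operator with $US_1=S_2$, $UD_1=D_2$ and $U\varphi_1=\varphi_2$, and \eqref{W} holds. Lemmas \ref{lem_shift}--\ref{lem_iso} now apply, the cyclicity of $D_1$ being used for the fourth factor in \eqref{four}. This proves Theorem~\ref{t3}.

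\section{Generic potentials}\label{sec_generic}

We prove Proposition~\ref{prop_generic}. Results of this kind are classical for smooth metrics \cite{Uh}, but here we must avoid unique continuation.

Let $\mathcal G_N$ be the set of $V\in V_0+C^\infty(M;\R)$ for which the first $N$ eigenvalues are simple and their eigenfunctions are not orthogonal to $b$. It is open, and $\mathcal G_0$ is the whole space. By Baire's theorem, it suffices to show that every non-empty open set $\mathcal U\subset\mathcal G_N$ meets $\mathcal G_{N+1}$.

Choose $V\in\mathcal U$ for which the next eigenvalue $\lambda$ has the least multiplicity. If it had two real orthonormal eigenfunctions $\psi$ and $\psi'$, then $\psi\psi'$ and $\psi^2-\psi'^2$ could not both vanish identically. The compression of some smooth function $W$ to the eigenspace would then not be scalar, and the perturbation $V+\varepsilon W$ would lower the multiplicity. So $\lambda$ is simple. After shrinking $\mathcal U$, it is simple throughout $\mathcal U$, with a normalized eigenfunction $\psi_V\in L^2$ that is continuous in $V$. The derivative of $\psi_V$ in the direction $W$ is
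$$
\dot\psi=-Q(W\psi_V),
$$
where $Q$ is the inverse of $P-\lambda$ on $\psi_V^\perp$, extended by $Q\psi_V=0$.

Suppose that $(\psi_V,b)=0$ for all $V\in\mathcal U$. Differentiating gives $\psi_V\,Qb=0$, while $Qb\neq0$. Hence the set $E_V=\{\psi_V\neq0\}$ satisfies $0<\mu(E_V)<\mu(M)$. The function $V\mapsto\mu(E_V)$ is lower semicontinuous by Fatou's lemma, so it has a point of continuity $V\in\mathcal U$. As $\varepsilon\to0$, we have $\psi_{V+\varepsilon W}\to\psi_V$ in $L^2(E_V)$ and $\varepsilon^{-1}\psi_{V+\varepsilon W}\to\dot\psi$ in $L^2(M\setminus E_V)$. Therefore
$$
\mu(E_V)=\lim_{\varepsilon\to0}\mu(E_{V+\varepsilon W})\geq\mu(E_V)+\mu\big(\{\dot\psi\neq0\}\setminus E_V\big),
$$
and $\dot\psi$ vanishes almost everywhere outside $E_V$.

The functions $W\psi_V$ are dense in $L^2(E_V)$, so $Q$ leaves this space invariant. As $Q$ is self-adjoint and has the same eigenspaces as $P$, the space $L^2(E_V)$ is also invariant under $e^{-\tau P}$. This contradicts the positivity of the heat kernel. Thus $\mathcal U$ meets $\mathcal G_{N+1}$, and the proposition is proved.

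\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, Strong unique continuation for general elliptic equations in 2D, J. Math. Anal. Appl. 386 (2012).

\bibitem{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas and M. Taylor, Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem, Invent. Math. 158 (2004).

\bibitem{AT} S. Anttila and T. Tyni, Inverse problems for semilinear wave equations with unbounded coefficients and nonsmooth power type nonlinearities, arXiv:2612.28543.

\bibitem{ABE} W. Arendt, M. Biegert and A. F. M. ter Elst, Diffusion determines the manifold, J. Reine Angew. Math. 667 (2012).

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, A unique continuation theorem for exterior differential forms on Riemannian manifolds, Ark. Mat. 4 (1962).

\bibitem{BK} M. Belishev and Y. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm. Partial Differential Equations 17 (1992).

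\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Spectral asymptotics of nonsmooth elliptic operators I, Trans. Moscow Math. Soc. 27 (1972).

\bibitem{DJ} L. Dolan and R. Jackiw, Symmetry behavior at finite temperature, Phys. Rev. D 9 (1974).

\bibitem{FLO} A. Feizmohammadi, M. Lassas and L. Oksanen, Inverse problems for non-linear hyperbolic equations with disjoint sources and receivers, arXiv:2006.12158.

\bibitem{FO} A. Feizmohammadi and L. Oksanen, Recovery of zeroth order coefficients in non-linear wave equations, arXiv:1903.12636.

\bibitem{Fi} N. Filonov, Second-order elliptic equation of divergence form having a compactly supported solution, J. Math. Sci. 106 (2001).

\bibitem{HL} S. Honda and J. Lu, Gel'fand's inverse problem under Ricci curvature bounds, arXiv:2602.14527.

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018).

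\bibitem{La} J. Lamperti, On the isometries of certain function-spaces, Pacific J. Math. 8 (1958).

\bibitem{LUW} M. Lassas, G. Uhlmann and Y. Wang, Inverse problems for semilinear wave equations on Lorentzian manifolds, Comm. Math. Phys. 360 (2018).

\bibitem{MT} H. P. McKean and E. Trubowitz, Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points, Comm. Pure Appl. Math. 29 (1976).

\bibitem{Miller} K. Miller, Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients, Arch. Rational Mech. Anal. 54 (1974).

\bibitem{Milnor} J. Milnor, Eigenvalues of the Laplace operator on certain manifolds, Proc. Nat. Acad. Sci. U.S.A. 51 (1964).

\bibitem{NOT} M. Nursultanov, L. Oksanen and L. Tzou, Determining Lorentzian manifold from non-linear wave observation at a single point, arXiv:2310.06925.

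\bibitem{Op} OpenAI, Nonuniqueness for bounded measurable scalar conductivities in three dimensions, preprint (2026), github.com/openai/math.

\bibitem{Ru} W. J. Rugh, Nonlinear System Theory: The Volterra/Wiener Approach, Johns Hopkins University Press, 1981.

\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992).

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995).

\bibitem{Tz} L. Tzou, Determining Riemannian manifolds from nonlinear wave observations at a single point, arXiv:2102.01841.

\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976).

\end{thebibliography}

\end{document}
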